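\documentclass{elsart}
\usepackage{amssymb, amsmath}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\sumi}{{\sum_{i=1}^n}}
\begin{document}

\begin{frontmatter}

\title{A Short Consistency Proof for Multivariate Normal Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The likelihood of a multivariate normal mixture is unbounded, and a
common remedy is to penalize nearly singular covariance matrices. A
theorem of Chen and Tan states that the resulting estimator is strongly
consistent whenever an upper bound on the number of components is
available. We give a short proof under their original conditions. It
rests on one observation: any $d+1$ points of $\RR^d$ at which a normal
density is large span a simplex of small volume. A single
$U$-statistic therefore controls all degenerate components at once. No
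concentration inequality, empirical process bound or partition of the
parameter space is needed, and one argument covers every number of
components, whether correct or too large. The proof also yields the
smallest sufficient coefficient, $d/2$, for a log-determinant penalty.
\end{abstract}

\begin{keyword}
Normal mixture \sep Penalized likelihood \sep Random simplex \sep
Strong consistency \sep $U$-statistic.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Finite normal mixtures are a standard model for heterogeneous data
\cite{mac}. When the component variances are unrestricted, the
likelihood has no maximum \cite{day}. For univariate data, Hathaway
\cite{hat} restored consistency by constraining the variance ratios.
Ciuperca et al.\ \cite{ciu}, Chen et al.\ \cite{ctz} and Tanaka
\cite{tan} did so with penalties, and Chen \cite{chen} later
streamlined the univariate proof.

The multivariate theorem is due to Chen and Tan \cite{ct}. They count
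the observations near a degenerate component by projecting the data and
applying a univariate concentration bound from \cite{ctz}. They then
divide the parameter space according to which covariance determinants
are small, and treat the pieces separately with the help of Wald
\cite{wald} and Kiefer and Wolfowitz \cite{kie}. The details are given
for two components. The counting step has a gap, because the sample size
from which the univariate bound holds depends on the direction of
projection. Alexandrovich \cite{alex} repaired the proof by means of a
uniform law of the iterated logarithm. His version asks for a stronger
penalty, with a factor of order $\sqrt{n\log\log n}$ in place of
$(\log n)^2$; see also the account in \cite{hao}.

In this paper we prove the theorem under the original conditions and
with lighter tools. The set on which a normal density exceeds $t$ is
convex and has volume at most $1/t$. If it holds many observations, then
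the sample spans many small simplices, and the law of large numbers for
one fixed $U$-statistic forbids this. Consequently the log-likelihood
can be truncated, at a small cost that is uniform over the whole
parameter space. Consistency then follows by passing to a subsequence.
We need neither exponential inequalities nor uniform laws, and there is
no covering argument and no separate treatment of the possible numbers
of degenerate components.

Several ingredients are borrowed. The plan of counting the observations
near a degenerate component, and letting the penalty pay for them, is
that of \cite{ctz,ct}. Bounds on a log-concave density through the
volume of a simplex appear in Schuhmacher et al.\ \cite[Lemma 3.1]{shd}.
Limits of deficient mass go back to \cite{kie}, and subsequence arguments
of the kind used here are familiar in log-concave estimation \cite{dss}.
What we have not seen elsewhere is the count by a $U$-statistic (Lemma 1)
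and its use to truncate the mixture likelihood.

Section 2 states the conditions and the two consistency theorems, and
then discusses how large the penalty has to be. The Appendix contains
the proofs of the theorems.

\section{Penalized likelihood method}

\subsection{Consistency of the PMLE}

Let $\Theta$ be the set of pairs $\theta=(\mu,\Sigma)$ with
$\mu\in\RR^d$ and $\Sigma$ a positive definite $d\times d$ matrix, and
put
\[
\varphi(\xx;\theta)=(2\pi)^{-d/2}|\Sigma|^{-1/2}
\exp\{-\tfrac12(\xx-\mu)^\tau\Sigma^{-1}(\xx-\mu)\}.
\]
A mixing distribution $G=\sum_{j=1}^p\pi_j\delta_{\theta_j}$ of order
$p$ is given by weights $\pi_j\ge0$ with sum one and points
$\theta_j=(\mu_j,\Sigma_j)\in\Theta$, not necessarily distinct. Its
mixture density is
\[
f(\xx;G)=\sum_{j=1}^p\pi_j\varphi(\xx;\theta_j).
\]
The observations $\xx_1,\xx_2,\ldots$ are independent with density
$f_0=f(\cdot\,;G_0)$, where $G_0$ has $p_0$ distinct atoms
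$\theta_{0j}\in\Theta$ with weights $\pi_{0j}>0$. Write
\[
l_n(G)=\sumi\log f(\xx_i;G),\qquad pl_n(G)=l_n(G)+p_n(G).
\]
A maximizer of $pl_n$ among mixing distributions of order $p$ is a
penalized maximum likelihood estimator (PMLE). The conditions of
\cite{ct} on the penalty $p_n$ are these.
\begin{enumerate}
\item[C1.] $p_n(G)=\sum_{j=1}^p\widetilde p_n(\Sigma_j)$.
\item[C2.] $p_n(G)=o(n)$ for each fixed $G$, and
$\sup_G\max\{0,p_n(G)\}=o(n)$.
\item[C3.] There is a $c>0$ such that, for all large $n$, we have
$\widetilde p_n(\Sigma)\le4(\log n)^2\log|\Sigma|$ whenever
$|\Sigma|<cn^{-2d}$.
\end{enumerate}
The penalty may depend on the data, in which case the conditions are to
hold almost surely. In \cite{ct}, C2 also restricts the derivative of
$p_n$. That restriction serves asymptotic normality, which is not our
subject, and we do not assume it. When $p>p_0$, any fixed representation
of $G_0$ may be used to evaluate $p_n(G_0)$.

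The following are Theorems 1 and 3 of \cite{ct}.

\begin{thm}
\label{Thm1}
Let $p=p_0$ and let C1--C3 hold. Suppose that $\tilde G_n$ has order $p$
and that, for some constant $c_0>-\infty$ and all $n$,
\begin{equation}
\label{near}
pl_n(\tilde G_n)-pl_n(G_0)\ge c_0 .
\end{equation}
Then, almost surely, the weights, means and covariance matrices of
$\tilde G_n$ converge to those of $G_0$ after a suitable relabelling of
the components.
\end{thm}

When the fitted order is too large, individual components need not
converge, but the mixing distribution does.

\begin{thm}
\label{Thm2}
Let $p\ge p_0$ and let C1--C3 hold. If $\tilde G_n$ has order $p$ and
satisfies (\ref{near}), then almost surely $\tilde G_n\to G_0$ weakly on
$\Theta$.
\end{thm}

In particular, both conclusions apply to the PMLE. The two theorems are
proved together in the Appendix.

\subsection{The size of the penalty}

Write $y^+=\max(y,0)$ and $\log^+y=(\log y)^+$. Apart from C1 and
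$p_n(G_0)=o(n)$, the proof uses only one property of the penalty:
\begin{equation}
\label{pen}
r_n:=\sup_\Sigma\Big\{\widetilde p_n(\Sigma)
+\frac d2\log^+\frac1{|\Sigma|}\Big\}^+=o(n).
\end{equation}
This follows from C1--C3. Indeed, let $n$ be large. If
$|\Sigma|<cn^{-2d}$, then the expression in braces is at most zero by
C3. Otherwise it is at most $\sup_\Sigma\widetilde p_n(\Sigma)^+
+\frac d2\log(n^{2d}/c)$. This is $o(n)$, as one sees from C2 by taking
all $p$ covariance matrices equal.

The theorems therefore remain true for the fixed penalty
$\widetilde p_n(\Sigma)=-\kappa\log^+(1/|\Sigma|)$ when $\kappa\ge d/2$.
For $p\ge2$ they fail when $\kappa<d/2$. To see this, fix $n\ge d$ and
let $\uu$ be a unit normal to a hyperplane through
$\xx_1,\ldots,\xx_d$. Take $\pi_1=1/2$, $\mu_1=\xx_1$ and
$\Sigma_1=I-(1-\varepsilon)\uu\uu^\tau$, and hold the other components
fixed. Then $|\Sigma_1|=\varepsilon$, and $\varphi(\xx_i;\theta_1)$ is
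proportional to $\varepsilon^{-1/2}$ for $i\le d$. Hence
\[
pl_n(G)\ge(d/2-\kappa)\log(1/\varepsilon)-O(1)\to\infty
\qquad(\varepsilon\to0).
\]
A small enough $\varepsilon=\varepsilon_n<1/n$ gives a sequence that
satisfies (\ref{near}), although half of its mass leaves every compact
subset of $\Theta$.

\newpage

\noindent{\bf Appendix}

Let $X$ have density $f_0$ and law $P_0$, and let $P_n$ be the empirical
distribution of $\xx_1,\ldots,\xx_n$. We use two textbook forms of the
strong law of large numbers.
\begin{enumerate}
\item[(i)] If $h$ is symmetric and $E|h(\xx_1,\ldots,\xx_m)|<\infty$,
then the average of $h(\xx_{i_1},\ldots,\xx_{i_m})$ over all $m$-tuples
of distinct indices in $\{1,\ldots,n\}$ converges almost surely to
$Eh(\xx_1,\ldots,\xx_m)$; see \cite{hoe} or \cite[Section 5.4]{ser}.
\item[(ii)] Almost surely, $P_n\to P_0$ weakly \cite{var}.
\end{enumerate}

The first lemma says that, with at most $d$ exceptions, a normal density
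can be large on only a small fraction of the sample.

\vspace{2ex}
\noindent{\bf Lemma 1}: {\it Let $a=1/(2d+2)$. For almost every sample
sequence there is a $C<\infty$ such that, for all $n$, all
$\theta\in\Theta$ and all $s\in\RR$,
\[
N_n(\theta,s):=\#\{i\le n:\log\varphi(\xx_i;\theta)>s\}
\le d+Cne^{-as}.
\]}

\noindent{\bf Proof of Lemma 1}: Let $V$ denote the volume of the convex
hull of $d+1$ points. We first check that $V^{-1/2}$ is integrable. Let
$M=\lambda_0^{-1/2}$, where $\lambda_0$ is the least eigenvalue of the
true covariance matrices. For every unit vector $\uu$, the density of
$\uu^\tau X$ is at most $M$. So for every affine hyperplane $H$,
\[
E\{\mathrm{dist}(X,H)^{-1/2}\}\le1+M\int_{-1}^1|t|^{-1/2}\dd t=1+4M.
\]
By the base-times-height formula,
$d!\,V(\xx_1,\ldots,\xx_{d+1})=h_1\cdots h_d$, where $h_k$ is the
distance from $\xx_{k+1}$ to the affine hull of $\xx_1,\ldots,\xx_k$.
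This hull lies in a hyperplane because $k\le d$. Integrating out
$\xx_{d+1},\ldots,\xx_2$ in turn gives
$E(V^{-1/2})\le\sqrt{d!}\,(1+4M)^d$.

By (i), there is almost surely a finite $C$ such that, for all $n$,
\begin{equation}
\label{ustat}
\sum V(\xx_{i_0},\ldots,\xx_{i_d})^{-1/2}\le(Cn)^{d+1},
\end{equation}
where the sum runs over ordered tuples of distinct indices in
$\{1,\ldots,n\}$. This event involves neither $\theta$ nor $s$.

The set $\{\xx:\varphi(\xx;\theta)>e^s\}$ is convex, and its volume is
at most $e^{-s}$ because $\varphi$ integrates to one. Every tuple of
observations from this set thus contributes at least $e^{s/2}$ to
(\ref{ustat}). If $N=N_n(\theta,s)$ exceeds $d$, there are at least
$(N-d)^{d+1}$ such tuples. Hence $(N-d)^{d+1}e^{s/2}\le(Cn)^{d+1}$,
which is the claim. \hfill$\Box$

\vspace{2ex}
The second lemma says that a component either converges or disappears.

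\vspace{2ex}
\noindent{\bf Lemma 2}: {\it Every sequence $\theta_n=(\mu_n,\Sigma_n)$
in $\Theta$ has a subsequence along which either
\begin{enumerate}
\item[(a)] $\theta_n$ converges to a point of $\Theta$, or
\item[(b)] $\varphi(\cdot\,;\theta_n)\to0$ locally uniformly on an open
set whose complement has Lebesgue measure zero.
\end{enumerate}}

\noindent{\bf Proof of Lemma 2}: The function
$q_n=\log\varphi(\cdot\,;\theta_n)$ is a quadratic polynomial. Let
$\|q_n\|$ be the norm of its vector of coefficients. If $\|q_n\|$ is
bounded, then $\Sigma_n^{-1}$, $\Sigma_n^{-1}\mu_n$ and $q_n(0)$
converge along a subsequence. Since $|\Sigma_n^{-1}|\ge e^{2q_n(0)}$,
the limit of $\Sigma_n^{-1}$ is nonsingular, and (a) follows.

Otherwise, along a subsequence, $\|q_n\|\to\infty$ and $q_n/\|q_n\|$
converges to a nonzero polynomial $q$, whose zero set is null. On
$\{q>0\}$ the densities $e^{q_n}$ tend to infinity, so this set is also
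null by Fatou's lemma. On the open set $\{q<0\}$ they tend to zero
locally uniformly, which is (b). \hfill$\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorems \ref{Thm1} and \ref{Thm2}}: Let
$K_0=E\log f_0(X)$, which is finite because $|\log f_0|$ grows at most
quadratically. Fix a sample sequence for which the hypotheses, Lemma 1
and (ii) hold, and for which $l_n(G_0)/n\to K_0$. Almost every sequence
qualifies, and the rest of the argument is deterministic. By
(\ref{near}) and $p_n(G_0)=o(n)$,
\begin{equation}
\label{lower}
\liminf_{n\to\infty}\ pl_n(\tilde G_n)/n\ge K_0 .
\end{equation}

\noindent{\bf Step 1.} We truncate the likelihood. For $T>0$, let
\[
L_T(y)=\max\{-T,\min(T,\log y)\},\qquad L_T(0)=-T.
\]
This function is bounded and Lipschitz on $[0,\infty)$. A mixture
density is at most the largest of its component densities, so
\[
\log f(\xx;G)\le L_T(f(\xx;G))
+\sum_{j=1}^p\{\log\varphi(\xx;\theta_j)-T\}^+ .
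\]
Since $\varphi(\cdot\,;\theta)\le|\Sigma|^{-1/2}$, we have
$N_n(\theta,s)=0$ for $s\ge\frac12\log^+(1/|\Sigma|)$. Lemma 1 then
gives
\[
\sumi\{\log\varphi(\xx_i;\theta)-T\}^+
=\int_T^\infty N_n(\theta,s)\dd s
\le\frac d2\log^+\frac1{|\Sigma|}+\frac{Cn}{a}e^{-aT}.
\]
By C1 and (\ref{pen}), the penalty absorbs the first term on the right.
Thus, for every $G$ of order $p$,
\begin{equation}
\label{upper}
\frac{pl_n(G)}n\le\int L_T(f(\cdot\,;G))\dd P_n
+\frac{pC}{a}e^{-aT}+\frac{p\,r_n}{n}.
\end{equation}

\noindent{\bf Step 2.} We pass to the limit. Write
$\tilde G_n=\sum_j\pi_{nj}\delta_{\theta_{nj}}$ and
$f_n=f(\cdot\,;\tilde G_n)$. Given any subsequence, refine it so that,
for each $j$, the weight $\pi_{nj}$ has a limit $\pi_j$ and
$\theta_{nj}$ satisfies (a) or (b) of Lemma 2. All limits in $n$ are now
taken along this refinement. Let $J$ be the set of indices of type (a),
with $\theta_{nj}\to\theta_j$ for $j\in J$, and put
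\[
g=\sum_{j\in J}\pi_j\varphi(\cdot\,;\theta_j),
\]
an empty sum being zero. Then $f_n\to g$ locally uniformly on an open
set $D$ with $P_0(D)=1$.

Let $\chi:\RR^d\to[0,1]$ be continuous with compact support in $D$. For
fixed $T$ we have, uniformly on $\RR^d$,
\[
L_T(f_n)\le L_T(g)+2T(1-\chi)+o(1).
\]
The function $L_T(g)+2T(1-\chi)$ is bounded and continuous. Hence (ii),
(\ref{lower}) and (\ref{upper}) give
\[
K_0\le E\,L_T(g(X))+2T\,E\{1-\chi(X)\}+\frac{pC}{a}e^{-aT}.
\]
As $P_0(D)=1$, the choice of $\chi$ makes the middle term arbitrarily
small, so it can be dropped. Now let $T\to\infty$. Because $g$ is
bounded, $L_T(g)$ eventually equals $\max(-T,\log g)$, which decreases
to $\log g$. By monotone convergence,
\begin{equation}
\label{kl}
E\log\{g(X)/f_0(X)\}\ge0 .
\end{equation}

\noindent{\bf Step 3.} We identify the limit. We have
$E\{g(X)/f_0(X)-1\}=\sum_{j\in J}\pi_j-1\le0$, while $\log y\le y-1$
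with equality only at $y=1$. So (\ref{kl}) forces $g=f_0$ almost
everywhere, and hence everywhere by continuity.

Distinct normal densities are linearly independent \cite{yak}, for the
following reason. Given finitely many of them, each pairwise log-ratio
is a nonconstant polynomial. Choose $\uu$ at which none of these
polynomials takes the same value as at $0$. Along $\xx=t\uu$ with
$t\to\infty$, each ratio tends to $0$ or $\infty$. One density therefore
dominates all the others, which excludes a linear relation with all
coefficients nonzero.

It follows from $g=f_0$ that
\begin{equation}
\label{ident}
\sum_{j\in J}\pi_j\delta_{\theta_j}=G_0 .
\end{equation}
In particular $\pi_{nj}\to0$ for $j\notin J$, and so
$\tilde G_n\to G_0$ weakly along the refinement. Every subsequence has
such a refinement, which proves Theorem \ref{Thm2}.

If $p=p_0$, the right side of (\ref{ident}) has $p$ distinct atoms. Then
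$J=\{1,\ldots,p\}$, and the limits $(\pi_j,\theta_j)$ are a permutation
of the pairs $(\pi_{0j},\theta_{0j})$. The distance between the fitted
and true parameter vectors, minimized over relabellings, thus tends to
zero along a refinement of every subsequence, and hence along the whole
sequence. This proves Theorem \ref{Thm1}. \hfill$\Box$

\end{document}
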